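\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BC}{\mathbf C}
\newcommand{\UC}{\underline{\mathbf C}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
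\newcommand{\NN}{\mathcal N^+}
\newcommand{\fa}{\operatorname{fa}}
\newcommand{\limh}{\operatorname*{l.i.m.}_{h\downarrow0}}

\title{Mixed orthogonality graphs for general continuous-time state space models and their global Markov properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the edges of the orthogonality graph and of the local orthogonality graph for every stable L\'evy-driven state space model with finite second moments. Earlier characterisations required an invertible controller canonical form. Ours consist of finitely many matrix identities, hold for every conditioning set, and need no assumption on invertibility, minimality or rank. We then turn to Markov properties. The orthogonality graph of any purely non-deterministic stationary process of full rank satisfies all the usual ones, so the customary bound on the spectral coherence is unnecessary. The local orthogonality graph satisfies the global Markov properties as well if the local covariance matrix is non-singular, which is automatic under that bound. Finally, we show that this condition is sharp and that the separation criteria for the local graph are complete.
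\end{abstract}

\section{Introduction}

A continuous-time state space model describes an observed signal as a linear function of a hidden process of Ornstein--Uhlenbeck type. It is given by matrices $\BA\in\R^{n\times n}$, $\BB\in\R^{n\times d}$, $\BC\in\R^{k\times n}$ and an $\R^d$-valued L\'evy process $L$ through
\begin{equation}\label{model}
dX(t)=\BA X(t)\,dt+\BB\,dL(t),\qquad Y(t)=\BC X(t).
\end{equation}
The outputs $Y$ of such models are exactly the multivariate continuous-time ARMA (MCARMA) processes \citep{St24}.

\citet{FS25} associate two mixed graphs with a stationary process in continuous time, following the discrete-time path diagrams of \citet{Ei07}. The vertices are the components of the process. In the \textsl{orthogonality graph}, the edges record Granger causality and contemporaneous correlation over a time interval. In the \textsl{local orthogonality graph}, they record the infinitesimal versions of these relations. For a given class of models one would like to read the edges from the parameters, and to know which further relations follow from the graph.

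For state space models, these questions were studied by \citet{FS24}. Their main results, Theorem~4.3 and Proposition~4.6, describe the edges of \textsl{invertible controller canonical state space} (ICCSS) processes. The transfer function of such a process is square, has a coprime right fraction description with monic denominator and invertible leading numerator coefficient, and has no zeros in the closed right half-plane. Hence all components are equally smooth, and the state can be recovered from the past of the output. The Markov properties in both papers rest on a uniform bound on the spectral coherence, which may fail even for a state space model whose spectral density is positive definite everywhere. For the local graph, global Markov properties were obtained only under further conditions; see \citet[Propositions~5.20 and~5.21]{FS25} and \citet[Remark~2.7]{FS24}.

In this paper, we first remove all structural assumptions from the characterisation of the edges. Theorem~\ref{thm:edges} covers every stable model with finite second moments, including models with singular spectral density. For models of full rank, Theorem~\ref{thm:fullrank} gives conditions of the form $e_b^\top\BC\BA^\alpha\Lambda^\beta\Theta e_a=0$, where $\Lambda$ and $\Theta$ come from the largest solution of one linear matrix inequality. An example shows that polynomial identities in the parameters alone cannot describe the edges in this generality.

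Second, we prove Markov properties for general stationary processes (Theorem~\ref{thm:markov}). For the orthogonality graph, the coherence bound can be dropped. For the local graph, the global Markov properties hold whenever the local covariance matrix is non-singular. In particular, they hold under the standing assumptions of \citet{FS25} with no further condition, which is new already for ICCSS processes. Theorem~\ref{thm:sharp} shows that the hypotheses for the local graph are sharp, and Theorem~\ref{thm:complete} shows that its separation criteria cannot be improved.

Several ingredients are known. The extremal description of the filtering error is classical in control and stochastic realisation theory \citep{Wi71,LP15}. Granger causality has been computed by comparing a full and a reduced Kalman filter in discrete time \citep{BS15,So15} and for Ornstein--Uhlenbeck processes \citep{BWSS25}. These works use Riccati equations, which require a non-singular innovation covariance. Outer matrix functions were applied by \citet{IKP16} to intersections of past and future; we apply them to intersections over sets of components. The closest result on the local graph is the global Markov property of \citet{MH22} for Ornstein--Uhlenbeck processes with correlated Brownian noise and independent initial values. \citet{BM26} prove Markov properties for the causal graph of a system of stochastic differential equations on a bounded time interval. Both of these papers concern conditional independence, whereas we study conditional orthogonality for stationary processes, which need not solve such an equation.

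Section~\ref{sec:prelim} introduces the graphs, their Markov properties and the models. Orthogonal projections are treated in Section~\ref{sec:proj}, and the main results are stated in Section~\ref{sec:graphs}. All proofs are collected in Section~\ref{sec:proofs}.

\subsection*{Notation}
We write $V=\{1,\dots,k\}$, $\C_+=\{z\in\C:\Re z>0\}$ and $\kappa(z)=1/(z+1)$. Unit vectors are denoted by $e_v$. For a matrix $M$, $M^*$ is the adjoint, $M_v$ is the $v$-th row, and $M_S$ consists of the rows with index in $S$. Symmetric matrices are ordered by positive semi-definiteness. For $S\subseteq V$, $\LL_S(t)$ is the closed complex linear span of $\{Y_v(s):v\in S,\ s\le t\}$, and $\LL_S$ is the corresponding span over all times. The orthogonal projection onto $\LL_S(t)$ is $P_{S,t}$, and $P_{S,t}^\perp=I-P_{S,t}$. For closed subspaces, $\LL'\perp\LL''\mid\LL$ means that $\LL'$ and $\LL''$ are orthogonal after subtracting the projections onto $\LL$. Mean-square limits are denoted by l.i.m.

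\section{Preliminaries}\label{sec:prelim}

\subsection{Mixed orthogonality graphs}

Throughout, $Y=Y_V$ is centred, wide-sense stationary and mean-square continuous, and no component is identically zero. The local notions below presuppose that each $Y_v$ has a highest mean-square derivative $Z_v=D^{(j_v)}Y_v$, where $0\le j_v<\infty$. We put $\Delta_v(t,h)=Z_v(t+h)-Z_v(t)$. The following definitions are those of \citet{FS25}.

\begin{definition}\label{def:rel}
Let $A,B\subseteq S\subseteq V$ with $A\cap B=\emptyset$. Each condition below is required for all $a\in A$, $b\in B$ and $t\in\R$, and is void if $A$ or $B$ is empty.
\begin{itemize}
\item[(a)] \textsl{Granger non-causality}, $Y_A\nrightarrow Y_B\mid Y_S$: $P_{S,t}Y_b(t+h)=P_{S\setminus A,t}Y_b(t+h)$ for $0\le h\le1$.
\item[(b)] \textsl{Local Granger non-causality}, $Y_A\nrightarrow_0Y_B\mid Y_S$: as $h\downarrow0$, the mean-square limits of $P_{S,t}\Delta_b(t,h)/h$ and $P_{S\setminus A,t}\Delta_b(t,h)/h$ exist and agree.
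\item[(c)] \textsl{Contemporaneous uncorrelatedness}, $Y_A\nsim Y_B\mid Y_S$: $P_{S,t}^\perp Y_a(t+h)\perp P_{S,t}^\perp Y_b(t+h')$ for $0\le h,h'\le1$.
\item[(d)] \textsl{Local contemporaneous uncorrelatedness}, $Y_A\nsim_0Y_B\mid Y_S$: the limit
\begin{equation}\label{loccov}
\lim_{h\downarrow0}\frac1h\big\langle P_{S,t}^\perp Z_a(t+h),P_{S,t}^\perp Z_b(t+h)\big\rangle
\end{equation}
exists and is zero.
\end{itemize}
The \textsl{orthogonality graph} $G_{OG}$ has vertex set $V$. For $a\ne b$, it contains $a\to b$ unless $Y_a\nrightarrow Y_b\mid Y_V$, and an undirected edge between $a$ and $b$ unless $Y_a\nsim Y_b\mid Y_V$. The \textsl{local orthogonality graph} $G^0_{OG}$ is defined in the same way from $\nrightarrow_0$ and $\nsim_0$.
\end{definition}

We say that $Y$ has \textsl{full rank} if it has a spectral density $f$ with $f(\lambda)>0$ for almost all $\lambda$.

\begin{assumption}\label{ass}
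$Y$ has full rank and is purely non-deterministic, i.e., $\bigcap_t\LL_V(t)=\{0\}$.
\end{assumption}

\citet{FS24,FS25} require in addition that, for some $\varepsilon>0$, all disjoint $A,B\subseteq V$ and almost all $\lambda$,
\begin{equation}\label{coh}
f_{AA}(\lambda)^{-1/2}f_{AB}(\lambda)f_{BB}(\lambda)^{-1}f_{BA}(\lambda)f_{AA}(\lambda)^{-1/2}\le(1-\varepsilon)I .
\end{equation}
We do not assume \eqref{coh}.

Let $R$ be the set of those $v\in V$ for which the \textsl{drift}
\[
\mu_v(t)=\limh P_{V,t}\Delta_v(t,h)/h
\]
exists. Under Assumption~\ref{ass}, the limit \eqref{loccov} with $S=V$ exists for all $a,b\in R$ (Lemma~\ref{lem:local}). These limits form the \textsl{local covariance matrix} $\Sigma_0$, indexed by $R$. For state space processes of any rank, we shall see that $R=V$ and that $\Sigma_0$ exists.

\subsection{Markov properties}

In a mixed graph, let $\fa(B)$ consist of $B$ and its parents, $\operatorname{an}(B)$ of $B$ and its ancestors, and $\operatorname{ne}(B)$ of the vertices joined to $B$ by an undirected edge. Paths may repeat vertices and edges. An edge has a \textsl{head} at its endpoint $v$ if it is undirected or is an arrow into $v$. An intermediate vertex of a path is a \textsl{collider} if both adjacent edges have a head there.

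A path is \textsl{$m$-connecting given $C$} if all its colliders lie in $C$ and all its other intermediate vertices lie outside $C$. If there is no such path between $A$ and $B$, we write $A\bowtie_mB\mid C$. A path from $A$ to $B$ is \textsl{$B$-pointing} if it ends with an arrow into its last vertex, and \textsl{bi-pointing} if in addition it starts with an arrow into its first vertex.

\begin{definition}[\citealp{Ei07,FS25}]
In the following, $A,B,C\subseteq V$ are arbitrary disjoint sets and $S=A\cup B\cup C$.
\begin{itemize}
\item[(M1)] \textsl{Block-recursive Markov property:} $Y_{V\setminus\fa(B)}\nrightarrow Y_B\mid Y_V$ and $Y_{V\setminus(B\cup\operatorname{ne}(B))}\nsim Y_B\mid Y_V$. The case $|B|=1$ is the \textsl{local Markov property}, which implies the pairwise one.
\item[(M2)] \textsl{Global AMP Markov property:} if $A\bowtie_mB\mid C$, then $\LL_A\perp\LL_B\mid\LL_C$.
\item[(M3)] \textsl{Global Granger-causal Markov property:} (i) if no $B$-pointing path from $A$ to $B$ is $m$-connecting given $B\cup C$, then $Y_A\nrightarrow Y_B\mid Y_S$; (ii) if $A\cap\operatorname{ne}(B)=\emptyset$ and no bi-pointing path from $A$ to $B$ is $m$-connecting given $S$, then $Y_A\nsim Y_B\mid Y_S$.
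\end{itemize}
For $G^0_{OG}$, the relations $\nrightarrow$ and $\nsim$ are replaced by $\nrightarrow_0$ and $\nsim_0$, while (M2) is unchanged.
\end{definition}

\subsection{State space processes}

\begin{definition}
Suppose that all eigenvalues of $\BA$ have negative real part, and that $L(1)$ is centred with finite covariance matrix $\Sigma_L\ge0$. Let $X(t)=\int_{-\infty}^te^{\BA(t-u)}\BB\,dL(u)$ be the stationary solution of \eqref{model}. Then $Y=\BC X$ is called a \textsl{state space process}. We write
\[
Q=\BB\Sigma_L\BB^\top,\qquad H(z)=\BC(zI-\BA)^{-1}\BB .
\]
\end{definition}

The dimensions $n,d,k$ are arbitrary, so every subprocess $Y_S$ is again a state space process. The spectral density is $f(\lambda)=H(i\lambda)\Sigma_LH(i\lambda)^*/(2\pi)$. As it is rational, $Y$ has full rank unless $\det f\equiv0$. The next example accompanies us through the paper.

\begin{example}\label{ex}
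For $\theta\in\R$ and $|\rho|<1$, let
\[
\BA=\begin{pmatrix}-1&0&\theta-1\\0&-1&0\\0&0&-1\end{pmatrix},\quad
\BB=\begin{pmatrix}1&0\\0&1\\1&0\end{pmatrix},\quad
\BC=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\quad
\Sigma_L=\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix}.
\]
Then $H(z)=\operatorname{diag}\big((z+\theta)/(z+1)^2,\,1/(z+1)\big)$, and $Y$ has full rank. For $\theta\le0$, the transfer function has a zero in the closed right half-plane, so the model is not an ICCSS model.
\end{example}

\section{Orthogonal projections of state space processes}\label{sec:proj}

\subsection{Projections onto the past of a subprocess}

In general, the state cannot be recovered from the output. We therefore work with the filtered state and its error covariance. For $S\subseteq V$, define
\[
\widehat X_S(t)=P_{S,t}X(t),\qquad \Omega_S=\operatorname{Cov}\big(X(t)-\widehat X_S(t)\big),\qquad Q_S=\BA\Omega_S+\Omega_S\BA^\top+Q .
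\]
The following description of $\Omega_S$ by the parameters is classical \citep{Wi71,LP15}. We include a short proof to show that it needs no regularity condition.

\begin{proposition}\label{prop:lmi}
$\Omega_S$ is the largest real symmetric matrix $\Omega$ satisfying
\begin{equation}\label{lmi}
\BC_S\Omega=0,\qquad \BA\Omega+\Omega\BA^\top+Q\ge0 .
\end{equation}
In particular, it is the unique maximiser of the trace subject to \eqref{lmi}.
\end{proposition}

\begin{proposition}\label{prop:proj}
Let $Y$ be a state space process, $S\subseteq V$ and $h,h'\ge0$.
\begin{itemize}
\item[(a)] We have $j_v=\min\{j\ge0:\BC_v\BA^jQ\ne0\}<n$. If $\UC$ is the matrix with rows $\UC_v=\BC_v\BA^{j_v}$, then $Z_v=\UC_vX$.
\item[(b)] We have $P_{S,t}X(t+h)=e^{\BA h}\widehat X_S(t)$ and $\limh P_{S,t}\Delta_v(t,h)/h=\UC_v\BA\widehat X_S(t)$. In particular, $Y$ is purely non-deterministic and $R=V$.
\item[(c)] If $c,c'$ are real row vectors with $c\,\Omega_S=c'\Omega_S=0$, then
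\[
\big\langle P^\perp_{S,t}cX(t+h),P^\perp_{S,t}c'X(t+h')\big\rangle=\int_0^{\min(h,h')}c\,e^{\BA(h-u)}Q_Se^{\BA^\top(h'-u)}c'^\top du .
\]
\item[(d)] We have $\Sigma_0=\UC Q\UC^\top=\UC Q_V\UC^\top$, and \eqref{loccov} equals $(\Sigma_0)_{ab}$ for every $S$ containing $a$ and $b$. If $\Sigma_0>0$, then $Y$ has full rank.
\end{itemize}
\end{proposition}

\begin{example}\label{ex:omega}
In Example~\ref{ex}, $\BC\Omega=0$ forces $\Omega=\omega e_3e_3^\top$. By taking a Schur complement, the inequality in \eqref{lmi} becomes $2\theta\omega+(1-\theta)^2\omega^2/(1-\rho^2)\le0$. Hence, with $\theta_-=\max(-\theta,0)$,
\[
\Omega_V=\frac{2\theta_-(1-\rho^2)}{(1+\theta_-)^2}\,e_3e_3^\top .
\]
\end{example}

\subsection{Comparison of the pasts of different subprocesses}

The bound \eqref{coh} serves in the earlier work to separate the spaces generated by different subprocesses. The intersection property that we need holds without it.

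\begin{theorem}\label{thm:intersect}
Let $Y$ be any process satisfying Assumption~\ref{ass}. Then $\LL_S(t)\cap\LL_{S'}(t)=\LL_{S\cap S'}(t)$ for all $S,S'\subseteq V$ and $t\in\R$.
\end{theorem}

For state space processes, the same method identifies the directions of the state about which one component carries information of its own.

\begin{theorem}\label{thm:range}
Let $Y$ be a state space process such that $Y_S$ has full rank, and put $\Xi_S=(I-\BA)^{-1}Q_S(I-\BA^\top)^{-1}$. Then $\BC_S\Xi_S\BC_S^\top$ is invertible. With
\begin{equation}\label{ThetaLambda}
\Theta_S=\Xi_S\BC_S^\top\big(\BC_S\Xi_S\BC_S^\top\big)^{-1},\qquad \Lambda_S=(I-\Theta_S\BC_S)(I-\BA)^{-1},
\end{equation}
we have, for every $a\in S$,
\[
\operatorname{range}\big(\Omega_{S\setminus\{a\}}-\Omega_S\big)=\operatorname{span}\big\{\Lambda_S^\beta\Theta_Se_a:\beta=0,\dots,n-1\big\}.
\]
\end{theorem}

\section{Orthogonality graphs for state space processes}\label{sec:graphs}

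\subsection{Characterisation of the edges}

Our first main result holds for every state space process. The choice $S=V$ gives the edges of the two graphs.

\begin{theorem}\label{thm:edges}
Let $Y$ be a state space process, let $a,b\in S\subseteq V$ with $a\ne b$, and let the matrices $\Omega_S$ and $\Omega_{S\setminus\{a\}}$ be given by Proposition~\ref{prop:lmi}. Then:
\begin{align*}
&\text{\rm(a)}& Y_a\nrightarrow Y_b\mid Y_S&\iff e_b^\top\BC\BA^\alpha\big(\Omega_{S\setminus\{a\}}-\Omega_S\big)=0\quad\text{for }0\le\alpha<n;\\
&\text{\rm(b)}& Y_a\nrightarrow_0Y_b\mid Y_S&\iff e_b^\top\UC\BA\big(\Omega_{S\setminus\{a\}}-\Omega_S\big)=0;\\
&\text{\rm(c)}& Y_a\nsim Y_b\mid Y_S&\iff e_a^\top\BC\BA^\alpha Q_S(\BA^\top)^\beta\BC^\top e_b=0\quad\text{for }0\le\alpha,\beta<n;\\
&\text{\rm(d)}& Y_a\nsim_0Y_b\mid Y_S&\iff e_a^\top\UC\BB\Sigma_L\BB^\top\UC^\top e_b=0 .
\end{align*}
\end{theorem}

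If $Y$ has full rank, the single matrix $\Omega_V$ suffices to obtain both graphs.

\begin{theorem}\label{thm:fullrank}
In the setting of Theorem~\ref{thm:edges}, suppose that $Y_S$ has full rank. With $\Theta_S$ and $\Lambda_S$ from \eqref{ThetaLambda},
\begin{align*}
Y_a\nrightarrow Y_b\mid Y_S&\iff e_b^\top\BC\BA^\alpha\Lambda_S^\beta\Theta_Se_a=0\quad\text{for }0\le\alpha,\beta<n,\\
Y_a\nrightarrow_0Y_b\mid Y_S&\iff e_b^\top\UC\BA\Lambda_S^\beta\Theta_Se_a=0\quad\text{for }0\le\beta<n .
\end{align*}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $d=k$, $\Sigma_L>0$ and $\det H(z)\ne0$ for all $z\in\C_+$. Then $\Omega_V=0$, $Q_V=Q$ and $\Theta_V=(I-\BA)^{-1}\BB H(1)^{-1}$. Moreover, for $a\ne b$,
\[
Y_a\nrightarrow_0Y_b\mid Y_V\iff e_b^\top\UC\BB H(z)^{-1}e_a\equiv0 .
\]
\end{corollary}

\begin{remark}\mbox{}
\begin{itemize}
\item[(a)] Corollary~\ref{cor} already contains all ICCSS processes with $\Sigma_L>0$. It also allows zeros on the imaginary axis, components of different smoothness and a singular $\Sigma_0$.
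\item[(b)] Let $H=\mathcal P^{-1}\mathcal Q$ be the transfer function of a causal MCARMA process with $\Sigma_L>0$ and monic $\mathcal P$. Suppose that the leading coefficient $\mathcal Q_0$ of $\mathcal Q$ is invertible and that $\det\mathcal Q\ne0$ on $\C_+$. Then $\UC\BB=\mathcal Q_0$. Thus the arrows of $G^0_{OG}$ are the non-zero off-diagonal entries of $\mathcal Q_0\mathcal Q(z)^{-1}\mathcal P(z)$, in line with the autoregressive representation of \citet{BNPR19}.
\end{itemize}
\end{remark}

\begin{example}
In Example~\ref{ex}, the entry $(\Omega_{\{1\}})_{33}$ does not depend on $\rho$. For $\rho=0$ it equals $(\Omega_V)_{33}$, since $Y_2$ is then orthogonal to $X_1$ and $X_3$. Hence, by Example~\ref{ex:omega},
\[
(\Omega_{\{1\}}-\Omega_V)_{33}=\frac{2\theta_-\rho^2}{(1+\theta_-)^2}.
\]
The matrix $\Omega_{\{1\}}-\Omega_V$ is positive semi-definite with zero first row. The vectors $\BC_1\BA^\alpha$ lie in the span of $e_1^\top$ and $e_3^\top$, and $\UC_1\BA=(-1,0,\theta-1)$. By Theorem~\ref{thm:edges}, each of the two graphs contains $2\to1$ if and only if $\theta<0$ and $\rho\ne0$.

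So the arrows depend on $\Sigma_L$, unlike in the ICCSS case. Furthermore, the parameters for which the arrow is absent form a proper subset of $\R\times(-1,1)$ with non-empty interior. Therefore no system of polynomial, or even real-analytic, equations in $(\BA,\BB,\BC,\Sigma_L)$ characterises the arrows of all state space processes.
\end{example}

\subsection{Global Markov properties}

Our second main result is not restricted to state space processes.

\begin{theorem}\label{thm:markov}
Let $Y$ be any process satisfying Assumption~\ref{ass}.
\begin{itemize}
\item[(a)] $G_{OG}$ satisfies {\rm(M1)}, {\rm(M2)} and {\rm(M3)}.
\item[(b)] $G^0_{OG}$ satisfies {\rm(M1)}. If $\Sigma_0>0$, it also satisfies {\rm(M2)} and {\rm(M3)}.
\item[(c)] The bound \eqref{coh} implies $\Sigma_0>0$.
\end{itemize}
In particular, for a state space process, $G_{OG}$ has all three properties if $\det f\not\equiv0$, and $G^0_{OG}$ has all three properties if $\UC\BB\Sigma_L\BB^\top\UC^\top>0$.
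\end{theorem}

\begin{remark}
In (M2), the conclusion is the same for both graphs, although the local graph is in general sparser. In (M3), the local graph can only be expected to yield local relations. For instance, an Ornstein--Uhlenbeck process with local graph $1\to2\to3$ has $(\BA^2)_{31}\ne0$, so $Y_1$ is Granger causal for $Y_3$.
\end{remark}

\begin{example}\mbox{}
\begin{itemize}
\item[(a)] Full rank cannot be omitted. Let $dY_1=-Y_1dt+dL_1$, $Y_2=Y_1$ and $dY_3=(Y_1-Y_3)dt+dL_2$, with independent Brownian motions $L_1,L_2$. Vertex $3$ has no parent in either graph, but $Y_{\{1,2\}}$ is (locally) Granger causal for $Y_3$. Hence (M1) fails for both graphs.
\item[(b)] The condition $\Sigma_0>0$ cannot be omitted, even if $f(\lambda)>0$ for all $\lambda$. Let
\[
H=\begin{pmatrix}\kappa&0&0\\\kappa&\kappa^2&0\\0&0&\kappa\end{pmatrix},\quad
\Sigma_L=\begin{pmatrix}1&0&0\\0&1&\frac12\\0&\frac12&1\end{pmatrix},\quad\text{so that}\quad
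\UC\BB=\begin{pmatrix}1&0&0\\1&0&0\\0&0&1\end{pmatrix}.
\]
Here $\UC\BB H(z)^{-1}=(z+1)\UC\BB$. The local graph consists of $1\to2$ and an undirected edge between $1$ and $2$. Vertex $3$ is isolated, but $\E[Y_2(t)Y_3(t)]=1/8$. Hence (M2) fails for $G^0_{OG}$. This process violates \eqref{coh}, and Theorem~\ref{thm:markov}(a) still applies to it.
\end{itemize}
\end{example}

A complete graph satisfies every Markov property, so the hypotheses cannot be necessary for each single process. They are, however, exactly the conditions under which the properties survive the addition of one non-degenerate component. We call a state space process indexed by $V\cup\{0\}$ an \textsl{extension} of $Y$ if its components in $V$ have the covariance function of $Y$, and if the almost-everywhere rank of $f$ and the rank of $\Sigma_0$ both increase by one.

\begin{theorem}\label{thm:sharp}
Let $Y$ be a state space process.
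\begin{itemize}
\item[(a)] $Y$ has full rank if and only if the local graph of every extension satisfies {\rm(M1)}.
\item[(b)] $\Sigma_0>0$ if and only if the local graph of every extension satisfies {\rm(M2)}.
\end{itemize}
\end{theorem}

Finally, the separation criteria yield all relations of their kind that can be deduced from the local graph. Let $G=(V,E)$ be a mixed graph without loops, and let $\vartheta\in\R^E$. Set $M_{ba}=\vartheta_e$ if $e$ is the arrow $a\to b$, and $\Psi_{ab}=\Psi_{ba}=\vartheta_e$ if $e$ is the undirected edge between $a$ and $b$. All other entries of $M$ and $\Psi$ are zero.

\begin{theorem}\label{thm:complete}
There is a $\delta>0$ such that, for Lebesgue-almost all $\vartheta\in(-\delta,\delta)^E$, the stationary solution of $dY=(M-I)Y\,dt+dL$ with $\Sigma_L=I+\Psi$ has local graph $G$ and satisfies, for all disjoint $A,B,C\subseteq V$:
\begin{itemize}
\item[(a)] $\LL_A\perp\LL_B\mid\LL_C$ if and only if $A\bowtie_mB\mid C$;
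\item[(b)] $Y_A\nrightarrow_0Y_B\mid Y_{A\cup B\cup C}$ if and only if no $B$-pointing path from $A$ to $B$ is $m$-connecting given $B\cup C$;
\item[(c)] $Y_A\nsim_0Y_B\mid Y_{A\cup B\cup C}$ if and only if no undirected edge joins $A$ and $B$.
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:edges}(d), statement (c) holds for the local graph of every state space process.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results on Hardy spaces}

Let $\HH^p$ be the Hardy spaces of $\C_+$, identified with their boundary values on $i\R$. Let $\HH^2_r$ be the space of row vectors with $r$ entries in $\HH^2$, with inner product $\langle x,y\rangle=\frac1{2\pi}\int x(i\lambda)y(i\lambda)^*d\lambda$. The Laplace transform is unitary from $L^2((0,\infty);\C^{1\times r})$ onto $\HH^2_r$. The Smirnov class $\NN$ consists of the quotients $g_1/g_2$ with $g_1,g_2\in\HH^\infty$ and $g_2$ outer. It is an algebra which contains every $\HH^p$ and every rational function without poles in $\C_+$. We use two standard facts.

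\begin{itemize}
\item[(H1)] A function $g\in L^1(i\R)$ lies in $\HH^1$ if and only if $\int e^{-i\lambda t}g(i\lambda)\,d\lambda=0$ for all $t\ge0$. Moreover, $\NN\cap L^1(i\R)=\HH^1$. See \citet[Chapters~2 and~11]{Du70}.
\item[(H2)] Under Assumption~\ref{ass}, there are a $k\times k$ matrix $W$ with rows in $\HH^2_k$ and a unitary map from $\LL_V$ onto $L^2(i\R;\C^{1\times k})$ which sends $Y_v(t)$ to $e^{zt}W_v(z)$ and $\LL_V(0)$ onto $\HH^2_k$. This is the Wold representation \citep[Chapter~III]{Ro67}. The factor $W$ is outer, and so is its determinant \citep{KK97}. Hence $W(z)$ is invertible on $\C_+$, and the entries of $W^{-1}$ lie in $\NN$.
\end{itemize}

For a matrix $F$ with rows in $\HH^2_r$, let $\MM(F)$ be the closed span of the functions $e^{-zt}F_i(z)$, where $t\ge0$ and $F_i$ is a row of $F$.

\begin{lemma}\label{lem:hardy}
Let $x\in\HH^2_r$.
\begin{itemize}
\item[(a)] If $x\in\MM(F)$, then $x(z)$ lies in the row space of $F(z)$ for every $z\in\C_+$.
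\item[(b)] If $x=\phi F$ for a row vector $\phi$ with entries in $\NN$, then $x\in\MM(F)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because evaluation at $z\in\C_+$ is continuous on $\HH^2_r$. For (b), let $y\in\HH^2_r$ be orthogonal to $\MM(F)$. By (H1), $F_iy^*\in\HH^1$ for every $i$. Therefore $xy^*=\sum_i\phi_i\,(F_iy^*)$ belongs to $\NN$. It is also integrable, so it belongs to $\HH^1$ and has integral zero. Thus $x\perp y$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:proj}}

We repeatedly use the decomposition
\begin{equation}\label{voc}
X(t+h)=e^{\BA h}X(t)+\int_t^{t+h}e^{\BA(t+h-u)}\BB\,dL(u),\qquad h\ge0,
\end{equation}
whose last term is orthogonal to $X(s)$ for $s\le t$. It gives $P_{S,t}X(t+h)=e^{\BA h}\widehat X_S(t)$ and, for $0\le h\le h'$,
\begin{equation}\label{errcov}
\operatorname{Cov}\big(P^\perp_{S,t}X(t+h),P^\perp_{S,t}X(t+h')\big)=e^{\BA h}\Omega_Se^{\BA^\top h'}+\int_0^he^{\BA(h-u)}Qe^{\BA^\top(h'-u)}du .
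\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lmi}]
The entries of $\BC_SX(t)$ lie in $\LL_S(t)$, so $\BC_S\Omega_S=0$. For $h=h'$, the matrix \eqref{errcov} is at least $\Omega_S$, because $\LL_S(t)\subseteq\LL_S(t+h)$. Differentiating at $h=0$ gives $Q_S\ge0$. Thus $\Omega_S$ solves \eqref{lmi}.

Let $\Omega$ be any solution, and let $\Pi=\operatorname{Cov}X(0)$, so that $\BA\Pi+\Pi\BA^\top+Q=0$. Let $X'$ be a stationary Ornstein--Uhlenbeck process with drift matrix $\BA$ and noise covariance $\BA\Omega+\Omega\BA^\top+Q$. The Lyapunov equation has a unique solution, whence $\operatorname{Cov}X'(0)=\Pi-\Omega$. For $h\ge0$,
\[
\operatorname{Cov}\big(X'(h),\BC_SX'(0)\big)=e^{\BA h}(\Pi-\Omega)\BC_S^\top=e^{\BA h}\Pi\BC_S^\top=\operatorname{Cov}\big(X(h),Y_S(0)\big).
\]
So $\BC_SX'$ has the covariance function of $Y_S$, and $X'(0)$ has the same covariances with the past of $\BC_SX'$ as $X(0)$ has with the past of $Y_S$. The projection of $X'(0)$ onto the past of $\BC_SX'$ therefore has covariance $\Pi-\Omega_S$. This is at most $\operatorname{Cov}X'(0)=\Pi-\Omega$, that is, $\Omega\le\Omega_S$.
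\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
(a) Let $c$ be a real row vector. If $cQ=0$, then $c\BB L=0$, and $cX$ has the mean-square derivative $c\BA X$. If $cQ\ne0$, then $cQc^\top>0$. By \eqref{voc}, the increments of $cX$ then have variance at least $h\,cQc^\top+o(h)$, so $cX$ is not differentiable. If $\BC_v\BA^jQ=0$ for all $j<n$, then $Y_v=0$ by the Cayley--Hamilton theorem, which we have excluded.

(b) This follows from \eqref{voc}, from (a), and from $e^{\BA h}\to0$ as $h\to\infty$.

(c) By symmetry, let $h\le h'$. Insert into \eqref{errcov} the identity
\[
e^{\BA h}\Omega_Se^{\BA^\top h'}=\Omega_Se^{\BA^\top(h'-h)}+\int_0^he^{\BA(h-u)}\big(\BA\Omega_S+\Omega_S\BA^\top\big)e^{\BA^\top(h'-u)}du ,
\]
and use $c\,\Omega_S=0$.

(d) For $v\in S$ we have $Z_v(t)\in\LL_S(t)$, so $\UC_v\Omega_S=0$. By (c), the limit \eqref{loccov} equals $\UC_aQ_S\UC_b^\top=\UC_aQ\UC_b^\top$. Finally, $z^{j_v+1}H_v(z)\Sigma_L^{1/2}\to\UC_v\BB\Sigma_L^{1/2}$ as $|z|\to\infty$. If $\Sigma_0>0$, these limits are linearly independent, and so $\det f\not\equiv0$.
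\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersect}]
By stationarity we may take $t=0$. The map in (H2) sends $\LL_S(0)$ onto $\MM(W_S)$. For $x\in\HH^2_k$, the entries of $xW^{-1}$ lie in $\NN$. Hence Lemma~\ref{lem:hardy} gives
\begin{equation}\label{past}
\begin{split}
\MM(W_S)&=\{x\in\HH^2_k:x(z)\text{ lies in the row space of }W_S(z)\text{ for all }z\in\C_+\}\\
&=\{x\in\HH^2_k:xW^{-1}e_v\equiv0\text{ for all }v\notin S\}.
\end{split}
\end{equation}
The assertion is immediate from the second description.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Replacing $\BC$ by $\BC_S$, we may assume $S=V$. We omit the index $V$ on $\widehat X$, $\Xi$, $\Theta$ and $\Lambda$.

\textsl{Step 1: The spectral factor.} Write $Q_V=KK^\top$ with $K\in\R^{n\times r}$ of rank $r$, and put
\[
F(z)=(zI-\BA)^{-1}K,\qquad W(z)=\BC F(z).
\]
For $h\ge0$ we have $\operatorname{Cov}(\widehat X(h),\widehat X(0))=\operatorname{Cov}(X(h),\widehat X(0))=e^{\BA h}(\Pi-\Omega_V)$. This is the covariance function of the Ornstein--Uhlenbeck process with drift matrix $\BA$ and noise covariance $KK^\top$. Therefore $e_i^\top\widehat X(t)\mapsto e^{zt}F_i(z)$ extends to an isometry. It sends $Y_v(t)=\BC_v\widehat X(t)$ to $e^{zt}W_v(z)$. The pasts of $\widehat X$ and $Y$ span the same space, so $\MM(F)=\MM(W)$.

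If $K^-$ is a left inverse of $K$, then $\kappa I_r=\kappa K^-(zI-\BA)F$. By Lemma~\ref{lem:hardy}(b), the rows of $\kappa I_r$ lie in $\MM(F)=\MM(W)$. By Lemma~\ref{lem:hardy}(a), $W(z)$ has rank $r$ for every $z\in\C_+$. On the other hand, $W$ is rational and $WW^*=2\pi f$ on $i\R$, so $W$ has rank $k$ at all but finitely many points. Thus $r=k$, $W(z)$ is invertible on $\C_+$, and $W^{-1}$ has entries in $\NN$. Since $\Xi=F(1)F(1)^\top$, the matrix $\BC\Xi\BC^\top=W(1)W(1)^\top$ is invertible, and $\Theta=F(1)W(1)^{-1}$.

\textsl{Step 2: Removing a component.} For $S'\subseteq S$, the vector $\widehat X_S(t)-\widehat X_{S'}(t)$ has covariance $\Omega_{S'}-\Omega_S$. Hence, for a real row vector $c$,
\begin{equation}\label{compare}
c\,(\Omega_{S'}-\Omega_S)=0\iff c\widehat X_S(t)=c\widehat X_{S'}(t)\iff c\widehat X_S(t)\in\LL_{S'}(t).
\end{equation}
Note that \eqref{compare} needs no rank assumption. Put $\Upsilon=FW^{-1}$. By Step~1 and Lemma~\ref{lem:hardy},
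\begin{equation}\label{filter}
c\,(\Omega_{V\setminus\{a\}}-\Omega_V)=0\iff cF\in\MM(W_{V\setminus\{a\}})\iff c\Upsilon(z)e_a\equiv0 .
\end{equation}

\textsl{Step 3: Expansion at $z=1$.} We have $\Lambda K=F(1)-\Theta W(1)=0$ and $\BC\Upsilon=I$. Consequently,
\[
0=\Lambda KW^{-1}=\Lambda(zI-\BA)\Upsilon=\big((z-1)\Lambda+I-\Theta\BC\big)\Upsilon=\big(I+(z-1)\Lambda\big)\Upsilon-\Theta .
\]
So $\Upsilon(z)=\sum_{\beta\ge0}(1-z)^\beta\Lambda^\beta\Theta$ near $z=1$. By the Cayley--Hamilton theorem, the conditions in \eqref{filter} hold if and only if $c\Lambda^\beta\Theta e_a=0$ for $0\le\beta<n$. The two subspaces in the theorem thus have the same annihilator.
\end{proof}

\subsection{Proofs of Section~\ref{sec:graphs}}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
By Proposition~\ref{prop:proj}(b) and \eqref{compare}, $Y_a\nrightarrow Y_b\mid Y_S$ holds if and only if $\BC_be^{\BA h}(\Omega_{S\setminus\{a\}}-\Omega_S)=0$ for $0\le h\le1$. Expanding in $h$ and using the Cayley--Hamilton theorem gives (a). Part (b) is \eqref{compare} with $c=\UC_b\BA$.

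For (c), put $\psi(h,h')=\BC_ae^{\BA h}Q_Se^{\BA^\top h'}\BC_b^\top$. By Proposition~\ref{prop:proj}(c), $Y_a\nsim Y_b\mid Y_S$ means that
\[
\gamma(h,h')=\int_0^{\min(h,h')}\psi(h-u,h'-u)\,du
\]
vanishes on $[0,1]^2$. For $h,h'>0$, the derivative of $s\mapsto\gamma(h+s,h'+s)$ at $s=0$ is $\psi(h,h')$. So $\gamma$ vanishes on $[0,1]^2$ if and only if $\psi$ does, and expanding $\psi$ gives (c). Part (d) is Proposition~\ref{prop:proj}(d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fullrank}]
Combine Theorem~\ref{thm:edges}(a,b) with Theorem~\ref{thm:range}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $K=\BB\Sigma_L^{1/2}$, which has rank $k$, and let $F=(zI-\BA)^{-1}K$ and $W=\BC F=H\Sigma_L^{1/2}$. The map $X_i(t)\mapsto e^{zt}F_i$ extends to an isometry. The rational matrix $FW^{-1}$ has no poles in $\C_+$, so $F_i\in\MM(W)$ by Lemma~\ref{lem:hardy}(b). This means $X_i(0)\in\LL_V(0)$ for all $i$. Hence $\Omega_V=0$ and $Q_V=KK^\top$, and the proof of Theorem~\ref{thm:range} applies with this $K$. It gives $\Theta_V=\Upsilon(1)$, where $\Upsilon=(zI-\BA)^{-1}\BB H^{-1}$. Since $\BC_b\BA^j\BB=0$ for $j<j_b$, we have
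\[
\UC_b\BA\Upsilon=\big(z^{j_b+1}H_b-\UC_b\BB\big)H^{-1}=z^{j_b+1}e_b^\top-\UC_b\BB H^{-1}.
\]
The last assertion now follows from \eqref{filter} and Theorem~\ref{thm:edges}(b).
\end{proof}

The proof of Theorem~\ref{thm:markov} needs two lemmas. In the first lemma and in that proof, we identify random variables with their images under (H2).

\begin{lemma}\label{lem:local}
Under Assumption~\ref{ass}, there are non-zero constant row vectors $\Gamma_v$, $v\in R$, with $\mu_v(0)=z^{j_v+1}W_v-\Gamma_v$. For $a,b\in R$ and $S=V$, the limit \eqref{loccov} equals $\Gamma_a\Gamma_b^*$. If \eqref{coh} holds, then the $\Gamma_v$ are linearly independent.
\end{lemma}

\begin{proof}
The element $Z_v(0)=z^{j_v}W_v$ is the Laplace transform of some $g_v\in L^2((0,\infty);\C^{1\times k})$, and $P_{V,0}Z_v(h)$ is the Laplace transform of $g_v(\cdot+h)$. So $v\in R$ means that $g_v$ lies in the domain of the generator of the left shift semigroup. Equivalently, $g_v$ is locally absolutely continuous on $[0,\infty)$ with $g_v'\in L^2$. In this case $\mu_v(0)$ is the Laplace transform of $g_v'$, which is $z^{j_v+1}W_v-\Gamma_v$ with $\Gamma_v=g_v(0)$. If $\Gamma_v$ were zero, then $z^{j_v+1}W_v$ would be square integrable on $i\R$, and $Z_v$ would be differentiable. The expression in \eqref{loccov} equals $h^{-1}\int_0^hg_a(u)g_b(u)^*du$, which tends to $\Gamma_a\Gamma_b^*$.

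Now assume \eqref{coh}, and apply it with $A=\{a\}$ and $B=R\setminus\{a\}$. As $2\pi f=WW^*$, at almost every point of $i\R$ we have
\[
\Big|W_a-\sum_{v\in B}\gamma_vW_v\Big|^2\ge\varepsilon|W_a|^2\qquad\text{for all }\gamma\in\C^B .
\]
This statement is preserved if each $W_v$ is replaced by $z^{j_v+1}W_v$. The function $\sum_{v\in R}|z^{j_v+1}W_v-\Gamma_v|^2$ is integrable over $i\R$, so its essential infimum is zero. Passing to the limit along a suitable sequence of points gives $|\Gamma_a-\sum_{v\in B}\gamma_v\Gamma_v|^2\ge\varepsilon|\Gamma_a|^2>0$ for all $\gamma$.
\end{proof}

The second lemma is a version of the augmentation criterion for $m$-separation \citep{Ri03,Ei07}.

\begin{lemma}\label{lem:graph}
Let $A,B,C$ be disjoint with $A\bowtie_mB\mid C$, and let $T=\operatorname{an}(A\cup B\cup C)$. Then $T$ splits into disjoint sets $T_1,T_2$ which are not joined by an undirected edge, and there are $S_1,S_2\subseteq T$ with
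\[
A\cup\fa(T_1)\subseteq S_1,\qquad B\cup\fa(T_2)\subseteq S_2,\qquad S_1\cap S_2=C .
\]
\end{lemma}

\begin{proof}
A \textsl{district} is a connected component of $T$ with respect to the undirected edges inside $T$. Call two distinct vertices of $T\setminus C$ \textsl{linked} if they lie in $\fa(J)$ for the same district $J$. Linked vertices are joined by a path in $T$ whose intermediate vertices are all colliders.

Suppose that a chain of links leads from $A$ to $B$. Then there is a path in $T$ from $A$ to $B$ with no non-collider in $C$. Choose such a path with the fewest occurrences of colliders outside $C$. Since $A\bowtie_mB\mid C$, it has a collider $v\notin C$. Take a shortest directed path, possibly of length zero, from $v$ to $A\cup B\cup C$. If it ends in $C$, insert it at $v$, followed by its reverse. If it ends in $A$, use its reverse in place of the part before $v$. If it ends in $B$, use it in place of the part after $v$. In each case the number of colliders outside $C$ decreases and no non-collider in $C$ appears, a contradiction.

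Let $A'$ consist of $A$ and the vertices reachable from $A$ by links. Put $S_1=A'\cup C$ and $S_2=T\setminus A'$, so that $B\subseteq S_2$. For every district $J$, the set $\fa(J)$ lies in $S_1$ or in $S_2$. Let $T_1$ be the union of the districts with $\fa(J)\subseteq S_1$, and let $T_2=T\setminus T_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Part (c) follows from Lemma~\ref{lem:local}, because $\Sigma_0$ is the Gram matrix of the $\Gamma_v$. We prove (a) and (b) together.

\textsl{Step 1: Property (M1).} In $G_{OG}$, the predictor $P_{V,t}Y_b(t+h)$ lies in $\LL_{V\setminus\{a\}}(t)$ for every $a\notin\fa(\{b\})$ and $0\le h\le 1$. By Theorem~\ref{thm:intersect},
\begin{equation}\label{fam}
P_{V,t}Y_b(t+h)\in\LL_{\fa(\{b\})}(t),\qquad0\le h\le1 .
\end{equation}
In $G^0_{OG}$, the same argument and Definition~\ref{def:rel}(b) give
\begin{equation}\label{fam0}
\mu_b(t)\in\LL_{\fa(\{b\})}(t)\quad\text{if }b\in R,\qquad\qquad\fa(\{b\})=V\quad\text{if }b\notin R .
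\end{equation}
This yields the directed part of (M1). The undirected part holds by definition. From now on, we assume $\Sigma_0>0$ whenever we consider $G^0_{OG}$.

\textsl{Step 2: An orthogonal decomposition.} Let $A\bowtie_mB\mid C$ with $A,B$ non-empty, and take the sets from Lemma~\ref{lem:graph}. We claim that there are orthogonal closed subspaces $\EE_1,\EE_2$ with
\begin{equation}\label{split}
\LL_T(0)=\EE_1\oplus\EE_2,\qquad\EE_i\subseteq\LL_{S_i}(0),\quad i=1,2 .
\end{equation}

For $G_{OG}$, let $\EE_i(s)$ be the closed span of the errors $P^\perp_{V,s}Y_v(s+h)$ with $v\in T_i$ and $0\le h\le1$. By \eqref{fam}, $\EE_i(s)\subseteq\LL_{S_i}(s+1)$, and the corresponding predictors lie in $\LL_T(s)$. No undirected edge joins $T_1$ and $T_2$, so $\EE_1(s)\perp\EE_2(s)$. Hence we have the orthogonal sum
\[
\LL_T(s+1)=\LL_T(s)\oplus\EE_1(s)\oplus\EE_2(s).
\]
Since $Y$ is purely non-deterministic, \eqref{split} holds with $\EE_i=\bigoplus_{l\ge1}\EE_i(-l)$.

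For $G^0_{OG}$, note first that $T\subseteq R$. Otherwise \eqref{fam0} would give $S_1=V$ or $S_2=V$, which contradicts $S_1\cap S_2=C$. Let $\mathcal G_i=\operatorname{span}\{\Gamma_v:v\in T_i\}\subseteq\C^{1\times k}$, and let $\EE_i$ consist of the functions in $\HH^2_k$ with values in $\mathcal G_i$. By Lemma~\ref{lem:local}, $\mathcal G_1\perp\mathcal G_2$. By \eqref{fam0} and \eqref{past}, for $v\in T_i$ the vector $\Gamma_v=z^{j_v+1}W_v-\mu_v(0)$ lies in the row space of $W_{S_i}(z)$, for every $z\in\C_+$. So \eqref{past} gives $\EE_i\subseteq\LL_{S_i}(0)$. It also follows that $\mathcal G_1\oplus\mathcal G_2$ is contained in the row space of $W_T(z)$. As $\Sigma_0>0$, both spaces have dimension $|T|$, so they coincide. Another application of \eqref{past} proves \eqref{split}.

\textsl{Step 3: Property (M2).} Regard $P_i=P_{S_i,0}$ as operators on $\LL_T(0)$. By \eqref{split}, the range of $I-P_1$ lies in $\EE_2$, and the range of $I-P_2$ lies in $\EE_1$. Hence $(I-P_1)(I-P_2)=(I-P_2)(I-P_1)=0$, and $P_1$ and $P_2$ commute. Their product is the projection onto $\LL_{S_1}(0)\cap\LL_{S_2}(0)$, which is $\LL_C(0)$ by Theorem~\ref{thm:intersect}. For $\xi\in\LL_A(0)$ and $\eta\in\LL_B(0)$, we get $\langle\xi,\eta\rangle=\langle P_2P_1\xi,\eta\rangle=\langle P_{C,0}\xi,\eta\rangle$. By stationarity, we have shown for both graphs that
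\begin{equation}\label{onesided}
A\bowtie_mB\mid C\quad\Longrightarrow\quad\LL_A(t)\perp\LL_B(t)\mid\LL_C(t)\quad\text{for all }t\in\R .
\end{equation}
As $t\to\infty$, $P_{C,t}$ converges strongly to the projection onto $\LL_C$. The unions of the spaces $\LL_A(t)$ and $\LL_B(t)$ are dense in $\LL_A$ and $\LL_B$, so (M2) follows.

\textsl{Step 4: Property (M3)(i).} The reduction to $m$-separation follows \citet{Ei07}. Assume the hypothesis of (i) with $A\ne\emptyset$, and put $U=\fa(B)\setminus(B\cup C)$. There is no arrow from $A$ into $B$, so $A\cap U=\emptyset$. In the case of $G^0_{OG}$, this also gives $B\subseteq R$. A path from $A$ to $U$ that is $m$-connecting given $B\cup C$ remains so when an arrow into $B$ is appended. Therefore $A\bowtie_mU\mid B\cup C$, and \eqref{onesided} yields
\[
P_{S,t}\,\xi=P_{B\cup C,t}\,\xi\qquad\text{for all }\xi\in\LL_{U\cup B\cup C}(t).
\]
For $b\in B$, we may take $\xi=P_{V,t}Y_b(t+h)$ by \eqref{fam}, or $\xi=\mu_b(t)$ by \eqref{fam0}. This proves (i) for $G_{OG}$ and for $G^0_{OG}$, respectively.

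\textsl{Step 5: Property (M3)(ii).} Assume the hypothesis of (ii). Put $U_A=\fa(A)\setminus S$ and $U_B=\fa(B)\setminus S$. Appending an arrow at each end of a path shows that these sets are disjoint and that $U_A\bowtie_mU_B\mid S$. Let $a\in A$ and $b\in B$. For any $\xi,\eta$,
\begin{equation}\label{twoterms}
\langle P^\perp_{S,t}\xi,P^\perp_{S,t}\eta\rangle=\langle P^\perp_{V,t}\xi,P^\perp_{V,t}\eta\rangle+\langle P^\perp_{S,t}P_{V,t}\xi,P^\perp_{S,t}P_{V,t}\eta\rangle .
\end{equation}
For $G_{OG}$, take $\xi=Y_a(t+h)$ and $\eta=Y_b(t+h')$. The first term on the right vanishes, as no undirected edge joins $a$ and $b$. The second vanishes by \eqref{fam} and \eqref{onesided}.

For $G^0_{OG}$, take $\xi=\Delta_a(t,h)$ and $\eta=\Delta_b(t,h)$. The first term on the right of \eqref{twoterms} is $o(h)$. We have $\|P_{V,t}\Delta_v(t,h)\|=o(1)$ for all $v$, and this norm is $O(h)$ for $v\in R$. So the second term is $o(h)$ if $a\in R$ or $b\in R$. If $a,b\notin R$, then $U_A=U_B=V\setminus S$ by \eqref{fam0}. Since these sets are disjoint, $S=V$, and the second term is zero.
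\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Full rank and non-singularity of $\Sigma_0$ pass to extensions. So the ``only if'' parts follow from Theorem~\ref{thm:markov} and Proposition~\ref{prop:proj}. For the converses we distinguish two cases. In both, $L_0$ is a standard Brownian motion independent of all other driving processes.

\textsl{Case 1: $Y$ does not have full rank.} There are strictly proper real rational functions $\phi_v$, not all zero and with poles only at $-1$, such that $\sum_v\phi_vH_v\Sigma_L^{1/2}=0$. Let $\xi_v$ be the output of the causal filter with transfer function $\phi_v$ and input $Y_v$. Then $\xi_v(t)\in\LL_{\{v\}}(t)$ and $\sum_v\xi_v=0$. Choose $a$ with $\phi_a\ne0$, and put $\xi=\xi_a$. Then $\xi\ne0$, and $\xi(t)\in\LL_{V\setminus\{v\}}(t)$ for every $v\in V$. Let $Y_0$ be the stationary solution of
\[
dY_0=(\xi-Y_0)\,dt+dL_0 .
\]
Appending $Y_0$ and the state of the filter to $X$ shows that $(Y,Y_0)$ is a state space process. We have $Y_0=\eta+\zeta$, where $\eta(t)=\int_{-\infty}^te^{u-t}\xi(u)\,du\in\LL_V(t)$ is non-zero, and $\zeta$ is an Ornstein--Uhlenbeck process independent of $Y$. The local covariance matrix is $\operatorname{diag}(\Sigma_0,1)$. Hence $(Y,Y_0)$ is an extension, and its local graph has no undirected edge at $0$ and no arrow out of $0$. It has no arrow into $0$ either, because $\mu_0=\xi-Y_0$.

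So $0$ is isolated. But $\langle Y_0(t),\eta(t)\rangle>0$, and thus (M2) fails. Moreover, $\LL_{\{0\}}\cap\LL_V=\{0\}$, since $\zeta$ has a positive spectral density and is orthogonal to $\LL_V$. Therefore $\mu_0(t)\notin\LL_{\{0\}}(t)$, and (M1) fails.

\textsl{Case 2: $Y$ has full rank and $\Sigma_0$ is singular.} Take $K\in\R^{n\times k}$ and $W$ from the proof of Theorem~\ref{thm:range}. Without changing the covariance function, we may replace $(\BB,L)$ by $(K,L')$, where $L'$ is a standard Brownian motion. By Corollary~\ref{cor}, the entries of the new state $X(t)$ lie in $\LL_V(t)$. Since $\Sigma_0=\UC KK^\top\UC^\top$, there is a $u\in\R^k\setminus\{0\}$ with $\UC Ku=0$. Let
\[
dY_0=-Y_0\,dt+u^\top dL'+dL_0 .
\]
Then $(Y,Y_0)$ has full rank and local covariance matrix $\operatorname{diag}(\Sigma_0,1+|u|^2)$, so it is an extension. Its drifts are $\mu_v(t)=\UC_v\BA X(t)\in\LL_V(t)$ for $v\in V$, and $\mu_0=-Y_0$. Hence $0$ is isolated in the local graph. The cross-spectral density of $Y$ and $Y_0$ is $Wu\bar\kappa/(2\pi)\not\equiv0$, so (M2) fails.
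\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Choose $\delta<1/(3k)$ so small that $M-I$ is stable, $\Sigma_L>0$, and all Neumann series below converge absolutely. We have $H(z)^{-1}=(z+1)I-M$ and $\Sigma_0=\Sigma_L$. By Corollary~\ref{cor} and Theorem~\ref{thm:edges}(d), if all $\vartheta_e\ne0$, then the local graph is $G$ and (c) holds. Theorem~\ref{thm:markov} then gives the ``if'' parts of (a) and (b).

For the converses we use a genericity argument, as is customary for graphical models of random vectors \citep{Me95}. The main point is that the contributions of different paths cannot cancel. Fix $A,B,C$, and put $S=A\cup B\cup C$ and $U=V\setminus S$. Suppose that the path condition in (a) fails. A subpath with no intermediate vertex in $A\cup B$ then leads from some $a\in A$ to some $b\in B$ and is $m$-connecting given $S$. If the condition in (b) fails, the part after the last visit to $A$ is such a connecting path, and it ends with an arrow into $b$.

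\textsl{Step 1: Segments.} A \textsl{segment} is a path with at least one edge, no colliders, both endpoints in $S$ and all intermediate vertices in $U$. It is either directed or \textsl{two-headed}, meaning that it has a head at both ends. A path $\pi$ between vertices of $S$ is $m$-connecting given $S$ exactly if it is a concatenation of segments which meet head to head. Let $\sigma(\pi)$ be the number of these segments, and let $\vartheta^\pi$ be the product of the edge weights along $\pi$. Then $2\sigma(\pi)$ is the number of edge ends of $\pi$ lying in $S$, counted with multiplicity. Hence
\begin{equation}\label{sign}
\text{the monomial }\vartheta^\pi\text{ determines }\sigma(\pi).
\end{equation}
Put $F=(I-\kappa M)^{-1}$, so that $H=\kappa F$. On $i\R$, define
\[
\mathsf J=I_S+\kappa M_{SU}(I-\kappa M_{UU})^{-1}I_U,\qquad\mathsf D=\kappa\,\mathsf JMI_S^\top,\qquad\mathsf N=\mathsf J\Sigma_L\mathsf J^*-I,
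\]
where $I_S$ and $I_U$ consist of rows of the $k\times k$ identity matrix. Eliminating $F_U$ from $F=I+\kappa MF$ gives $(I-\mathsf D)F_S=\mathsf J$. Expanding the inverse in $\mathsf J$, we see that $\mathsf D_{s's}$ is the sum of $\vartheta^\pi\kappa^p$ over the directed segments $\pi$ from $s$ to $s'$. Likewise, $\mathsf N_{s's}$ is the sum of $\vartheta^\pi\kappa^p\bar\kappa^q$ over the two-headed segments from $s$ to $s'$. Here $p$ and $q$ count the forward and backward arrows of $\pi$.

\textsl{Step 2: Statement (a).} If $\LL_A\perp\LL_B\mid\LL_C$, then $f_{AB}-f_{AC}f_{CC}^{-1}f_{CB}$ vanishes, and so does the $(B,A)$ block of $f_{SS}^{-1}$. By continuity, this holds at $\lambda=0$. There $\kappa=1$, and
\[
\big[(2\pi f_{SS}(0))^{-1}\big]_{ba}=\big[(I-\mathsf D)^*(I+\mathsf N)^{-1}(I-\mathsf D)\big]_{ba}=\sum_\pi(-1)^{\sigma(\pi)}\vartheta^\pi .
\]
The sum is over the paths from $a$ to $b$ that are $m$-connecting given $S$. There are at most $(3k)^l$ such paths of length $l$, so the series converges absolutely. By \eqref{sign}, it is a non-zero power series in $\vartheta$ as soon as one path exists. Its zero set is then a null set.

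\textsl{Step 3: Statement (b).} Represent $\LL_V(0)$ as $\HH^2_k$ with inner product $\frac1{2\pi}\int x\Sigma_Ly^*d\lambda$, so that $Y_v(0)=\kappa F_v$. The matrices $F$ and $I-\mathsf D$ and their inverses are bounded and analytic on $\C_+$. By \eqref{past},
\[
\LL_S(0)=\{\phi F_S:\phi\in\HH^2_{|S|}\}=\{\psi\mathsf J:\psi\in\HH^2_{|S|}\},
\]
and $\phi F_S$ lies in $\LL_{S\setminus\{a\}}(0)$ only if $\phi_a\equiv0$. Furthermore,
\[
\mu_b(0)+Y_b(0)=\kappa M_bF=F_b-e_b^\top=\mathsf D_bF_S+(\mathsf J_b-e_b^\top).
\]
Let $P_+$ be the orthogonal projection of $L^2(i\R)$ onto $\HH^2$. The projection of $\mathsf J_b-e_b^\top$ onto $\LL_S(0)$ is $\psi\mathsf J$, where $\psi$ solves the normal equation
\[
\psi+P_+(\psi\mathsf N)=P_+\nu,\qquad\nu=(\mathsf J_b-e_b^\top)\Sigma_L\mathsf J^* .
\]
The entry $\nu_s$ consists of those terms of $\mathsf N_{bs}$ whose segment ends with an arrow into $b$, that is, with $p\ge1$. Thus $P_{S,0}(\mu_b(0)+Y_b(0))=\phi F_S$ with $\phi=\mathsf D_b+\psi(I-\mathsf D)$. Solving for $\psi$ by a Neumann series yields
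\[
\phi_a=\sum_\pi(-1)^{\sigma(\pi)-1}\vartheta^\pi w_\pi .
\]
Now the sum is over the paths from $a$ to $b$ that are $m$-connecting given $S$ and end with an arrow into $b$. Each $w_\pi\in\HH^2$ is obtained from $\kappa$ by finitely many multiplications by $\kappa$ or $\bar\kappa$ and applications of $P_+$.

In the time domain, these operations are convolution with $e^{-t}\mathbf 1_{\{t>0\}}$, convolution with $e^{t}\mathbf 1_{\{t<0\}}$, and multiplication by $\mathbf 1_{\{t>0\}}$. All three are contractions on $L^2(\R)$. They preserve the class of non-negative functions that are strictly positive on $(0,\infty)$. Therefore $0<w_\pi(1)\le1$. By \eqref{sign}, $\phi_a(1)$ is a convergent, non-zero power series in $\vartheta$ as soon as one path exists. On the other hand, $Y_A\nrightarrow_0Y_B\mid Y_S$ forces $\phi_a\equiv0$, so this relation holds only on a null set.

There are finitely many triples $(A,B,C)$, and the theorem follows.
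\end{proof}

\section{Conclusion}

We have described the edges of the orthogonality graph and of the local orthogonality graph for all stable state space models with finite second moments. The filtered state takes the place of the recovered state, and its error covariance is the largest solution of a linear matrix inequality. For Markov properties, the coherence bound is not needed. Among purely non-deterministic processes, full rank suffices for the orthogonality graph, and the local graph requires in addition only a non-singular local covariance matrix. For state space processes, the conditions for the local graph are necessary in the sense of Theorem~\ref{thm:sharp}, and its separation criteria are complete. All results concern conditional orthogonality; conditional independence for non-Gaussian driving processes is not addressed.

\begin{thebibliography}{99}

\bibitem[Barnett and Seth(2015)]{BS15}
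Barnett, L. and Seth, A.~K. (2015). Granger causality for state-space models. \textit{Phys. Rev. E} \textbf{91}, 040101.

\bibitem[Barnett et~al.(2025)]{BWSS25}
Barnett, L., Wahl, B., Spychala, N. and Seth, A.~K. (2025). Granger causality maps for Langevin systems. arXiv:2512.16632.

\bibitem[Basse-O'Connor et~al.(2019)]{BNPR19}
Basse-O'Connor, A., Nielsen, M.~S., Pedersen, J. and Rohde, V. (2019). Multivariate stochastic delay differential equations and CAR representations of CARMA processes. \textit{Stochastic Process. Appl.} \textbf{129}, 4119--4143.

\bibitem[Boeken and Mooij(2026)]{BM26}
Boeken, P. and Mooij, J.~M. (2026). Causal graphs, Markov properties and do-calculus for stochastic differential equations. arXiv:2607.12140.

\bibitem[Duren(1970)]{Du70}
Duren, P.~L. (1970). \textit{Theory of $H^p$ Spaces}. Academic Press, New York.

\bibitem[Eichler(2007)]{Ei07}
Eichler, M. (2007). Granger causality and path diagrams for multivariate time series. \textit{J. Econometrics} \textbf{137}, 334--353.

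\bibitem[Fasen-Hartmann and Schenk(2024)]{FS24}
Fasen-Hartmann, V. and Schenk, L. (2024). Mixed orthogonality graphs for continuous-time state space models and orthogonal projections. \textit{J. Time Series Anal.}, doi:10.1111/jtsa.12787. Results are numbered as in arXiv:2311.04478.

\bibitem[Fasen-Hartmann and Schenk(2025)]{FS25}
Fasen-Hartmann, V. and Schenk, L. (2025). Mixed orthogonality graphs for continuous-time stationary processes. \textit{Stochastic Process. Appl.} \textbf{179}, 104501.

\bibitem[Inoue et~al.(2016)]{IKP16}
Inoue, A., Kasahara, Y. and Pourahmadi, M. (2016). The intersection of past and future for multivariate stationary processes. \textit{Proc. Amer. Math. Soc.} \textbf{144}, 1779--1786.

\bibitem[Katsnelson and Kirstein(1997)]{KK97}
Katsnelson, V.~E. and Kirstein, B. (1997). On the theory of matrix-valued functions belonging to the Smirnov class. In \textit{Topics in Interpolation Theory}, Oper. Theory Adv. Appl. \textbf{95}, 299--350. Birkh\"auser, Basel.

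\bibitem[Lindquist and Picci(2015)]{LP15}
Lindquist, A. and Picci, G. (2015). \textit{Linear Stochastic Systems}. Springer, Berlin.

\bibitem[Meek(1995)]{Me95}
Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. In \textit{Proc. 11th Conference on Uncertainty in Artificial Intelligence}, 411--418.

\bibitem[Mogensen and Hansen(2022)]{MH22}
Mogensen, S.~W. and Hansen, N.~R. (2022). Graphical modeling of stochastic processes driven by correlated noise. \textit{Bernoulli} \textbf{28}, 3023--3050.

\bibitem[Richardson(2003)]{Ri03}
Richardson, T. (2003). Markov properties for acyclic directed mixed graphs. \textit{Scand. J. Statist.} \textbf{30}, 145--157.

\bibitem[Rozanov(1967)]{Ro67}
Rozanov, Yu.~A. (1967). \textit{Stationary Random Processes}. Holden-Day, San Francisco.

\bibitem[Solo(2015)]{So15}
Solo, V. (2015). State space methods for Granger--Geweke causality measures. arXiv:1501.04663.

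\bibitem[Stelzer(2024)]{St24}
Stelzer, R. (2024). Correction to: Multivariate CARMA processes, continuous-time state space models and complete regularity of the innovations of the sampled processes. arXiv:2411.06935.

\bibitem[Willems(1971)]{Wi71}
Willems, J.~C. (1971). Least squares stationary optimal control and the algebraic Riccati equation. \textit{IEEE Trans. Automat. Control} \textbf{16}, 621--634.

\end{thebibliography}
\end{document}
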